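# Columns and mixtures: a short proof of the diagrammatic axiomatisation of relative entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkis and Zanasi axiomatised the Kullback–Leibler and Rényi divergences on stochastic matrices, under both the direct sum and the Kronecker product. Their proof rests on two substantial presentation theorems for stochastic matrices, followed by a separate quantitative argument for each product. We give one short proof, directly from the axioms, for both products and every order $\alpha\in[0,\infty]$. A diagram is determined by its columns, and a column is a mixture of points. One induction on the number of points then proves equational and quantitative completeness together, so the presentation theorems are no longer needed.

## 1. Previous work and what is new

The theorem below comprises the four main theorems of Sarkis and Zanasi [SZ, §§4–5]. Theirs is the only proof I know. It imports three results:

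- Fritz's presentation of stochastic matrices under $\oplus$ [Fr, Theorem 3.14];
- the presentation under $\otimes$ by Piedeleu, Torres-Ruiz, Silva and Zanasi [PTSZ], proved by normalisation and Bayesian inversion of circuits;
- Perrone's theorems that the divergences are enrichments [Pe].

It then decomposes distributions into balanced binary trees for $\otimes$, and one outcome at a time for $\oplus$. Finally it adapts both arguments from $\alpha=1$ to the other orders.

Di Giorgio, Sobociński and Voorneveld [DSV] and Bonchi and Cioffo [BC] give other equational completeness proofs for probabilistic circuits. They use different axioms and do not treat relative entropy.

**What is new** is the proof, which is simpler in three ways.

1. *One argument serves both products.* Forgetting the tag in either chain rule gives the same inequality for mixtures. That inequality applies to arbitrary sets of outcomes, so the balanced trees are unnecessary.
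2. *No presentation theorem is used.* The induction that bounds distances also proves equality. For circuits, this is made possible by the three-step calculation (3), which replaces the normalisation procedure.
3. *One computation serves all orders.* Formula (1) gives the chain rules and the enrichment, including the cases of zero probability.

Several ingredients are borrowed. Reduction to columns appears in [Fr, LRSZ, DSV, SZ], and for $\oplus$ it is Fox's argument [Fo], also used in [BC]. The algebra of mixtures is Stone's [St]. Splitting off one outcome at a time is used for $\oplus$ in [Fr, SZ], and the conclusion of [SZ] states the mixture inequality for convex algebras. Writing divergences as exponential means goes back to Rényi [Ré].

The only outside facts we use are the power mean inequality and the completeness of Boolean algebra for truth tables.

## 2. The theorem

### Divergences

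Fix $\alpha\in[0,\infty]$. For a distribution $\mu$ on a finite set and a function $w:\operatorname{supp}\mu\to(-\infty,\infty]$, put

$$
M_\mu[w]=\begin{cases}
\sum_i\mu(i)\,w(i) & \alpha=1,\\
\max_i w(i) & \alpha=\infty,\\
\frac1{\alpha-1}\log\sum_i\mu(i)\,e^{(\alpha-1)w(i)} & \text{otherwise.}
\end{cases}
$$

The index $i$ ranges over the support of $\mu$ only. The Rényi divergence of order $\alpha$ and the chain-rule function of [SZ] are

$$
D(\mu\|\nu)=M_\mu\Big[\log\frac{\mu}{\nu}\Big],\qquad
C(p,q,\varepsilon,\delta)=M_{(p,1-p)}\Big[\log\frac pq+\varepsilon,\ \log\frac{1-p}{1-q}+\delta\Big].
$$

For $\alpha=1$, $D$ is the Kullback–Leibler divergence. For column-stochastic matrices with columns $A_i$ and $B_i$, put $D(A\|B)=\max_iD(A_i\|B_i)$, where $\max\emptyset=0$.

### Diagrams

Diagrams are morphisms of a free symmetric strict monoidal category whose objects are the natural numbers. We write $gf$ for "$f$, then $g$", and $[\![f]\!]$ for the matrix of $f$. In (S2) and (K2) below, $p,q\in(0,1)$ and

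$$r=\frac{p(1-q)}{1-pq}\in(0,1).$$

**The calculus for $\oplus$.** A diagram $n\to m$ denotes an $m\times n$ stochastic matrix. The generators are $\partial:0\to1$, $e:2\to1$, and $c_p:1\to2$ for $p\in[0,1]$. They denote the empty matrix, $(1\ \ 1)$, and $(p,1-p)^{\mathsf t}$. With $\sigma$ the symmetry, the laws are:

- **(S0)** $(e,\partial)$ is a commutative monoid, and each $c_p$ is a homomorphism: $c_p\partial=\partial\oplus\partial$ and $c_pe=(e\oplus e)(\mathrm{id}\oplus\sigma\oplus\mathrm{id})(c_p\oplus c_p)$.
- **(S1)** $ec_p=\mathrm{id}_1$, $\ \sigma c_p=c_{1-p}$, and $c_0=\partial\oplus\mathrm{id}$.
- **(S2)** $(c_q\oplus\mathrm{id})\,c_p=(\mathrm{id}\oplus c_r)\,c_{pq}$.

**The calculus for $\otimes$.** A diagram, or circuit, $n\to m$ denotes a $2^m\times2^n$ stochastic matrix. The generators are copy, discard ($!$), $\wedge$, $\neg$, and coins $c_p:0\to1$ that are true with probability $p$. Write $\mathsf T=c_1$ and $\mathsf F=c_0$. A circuit with no other coins is *Boolean*.

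We write circuits as terms. Variables are wires, which may be copied or discarded, and each occurrence of $c_p$ is a separate coin. The gate $\mathrm{if}(x,y,z)=(x\wedge y)\vee(\neg x\wedge z)$ acts componentwise on tuples $y,z$, with one shared guard $x$. The laws are:

- **(K0)** Copy and discard form a commutative comonoid. The gates $\wedge,\neg,\mathsf T,\mathsf F$ are homomorphisms for it, and they satisfy the axioms of Boolean algebra.
- **(K1)** $!\,c_p=\mathrm{id}_0$ and $\neg c_p=c_{1-p}$.
- **(K2)** $\big(\text{let }x=c_p\text{ in }(x,\ x\wedge c_q)\big)=\big(\text{let }y=c_{pq}\text{ in }(y\vee c_r,\ y)\big)$.
- **(K3)** $\mathrm{if}(x,c_p,c_p)=c_p$, where $x$ is discarded on the right.

By (K0), copies and discards in a Boolean circuit can be pushed to the inputs, making it a tuple of Boolean terms. Hence Boolean circuits with the same truth table are provably equal.

In either calculus, let $E$ be **any set of equations that is true of matrices and implies the listed laws**.

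This includes the equations used in [SZ]. Laws (S0)–(S2) are Fritz's axioms, and (K0)–(K1) come directly from [PTSZ]. Law (K2) is their Bayes axiom with one conditional probability set to $0$. Law (K3) is the constant-data case of their axiom that a coin shared by two exclusive branches may be replaced by two coins. The exact shape of those pictured axioms does not matter: the listed laws are true of matrices, so every complete presentation on these generators is an admissible $E$.

### Quantitative rules

Put $I=1$ for $\oplus$ and $I=0$ for $\otimes$. A *state* of $m$ is a morphism $I\to m$. It denotes a distribution.

Judgements have the form $f=_\varepsilon g$ with $\varepsilon\in[0,\infty]$. One may replace diagrams by $E$-equal ones, increase $\varepsilon$, and take the infimum of any family of derived bounds. The axiom **Refl** is $f=_0f$. The remaining rules have premises $f=_\varepsilon g$ and $f'=_\delta g'$, and the following conclusions whenever these are well typed. In Chain, $f,g,f',g'$ are states.

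| Rule | Conclusion for $\oplus$ | Conclusion for $\otimes$ | Bound $\eta$ |
|---|---|---|---|
| **Seq** | $f'f=_\eta g'g$ | $f'f=_\eta g'g$ | $\varepsilon+\delta$ |
| **Par** | $f\oplus f'=_\eta g\oplus g'$ | $f\otimes f'=_\eta g\otimes g'$ | $\varepsilon+\delta$ |
| **Max** | $f\oplus f'=_\eta g\oplus g'$ | $\mathrm{if}(x,f(z),f'(z'))=_\eta\mathrm{if}(x,g(z),g'(z'))$ | $\max(\varepsilon,\delta)$ |
| **Chain** | $(f\oplus f')c_p=_\eta(g\oplus g')c_q$ | $\mathrm{if}(c_p,\mathsf T\otimes f,\mathsf F\otimes f')=_\eta\mathrm{if}(c_q,\mathsf T\otimes g,\mathsf F\otimes g')$ | $C(p,q,\varepsilon,\delta)$ |

No quantitative rule concludes an equation. So the syntactic category consists of diagrams modulo $E$, and from now on $=$ between diagrams means equality there. Its distance is

$$d(f,g)=\inf\{\varepsilon: f=_\varepsilon g\text{ is derivable}\}.$$

The infimum is itself a derivable bound, so each rule gives an inequality for $d$.

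> **Theorem** (Sarkis–Zanasi). For either calculus and every $\alpha\in[0,\infty]$, the functor $[\![-]\!]$ is bijective on every hom-set, and
> $$d(f,g)=D([\![f]\!]\,\|\,[\![g]\!])\qquad\text{for all }f,g:n\to m.$$
> Thus it is an isomorphism of enriched symmetric monoidal categories onto $\mathsf{FStoch}^\oplus$, respectively $\mathsf{BStoch}^\otimes$, equipped with $D$.

## 3. Soundness

The mean $M_\mu[w]$ is either a maximum or $h^{-1}\big(\sum_i\mu(i)h(w(i))\big)$, where $h(t)$ is $t$ or $e^{(\alpha-1)t}$. So it is monotone in $w$, and it commutes with adding a constant in $(-\infty,\infty]$. Also, a mean over pairs $(i,j)$ can be computed first over $j$ given $i$, and then over $i$.

By the power mean inequality, $M_\mu[w]$ is nondecreasing in $\alpha$. Comparing with $\alpha=0$ gives $D(\mu\|\nu)\ge-\log\nu(\operatorname{supp}\mu)\ge0$.

Let $P(i,j)=\mu(i)A_i(j)$ and $Q(i,j)=\nu(i)B_i(j)$ be joint distributions, where the range of $j$ may depend on $i$. Averaging $\log(P/Q)$ first over $j$ gives the chain rule

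$$
D(P\|Q)=M_\mu\Big[\,i\mapsto\log\frac{\mu(i)}{\nu(i)}+D(A_i\|B_i)\Big].\tag{1}
$$

Consequently

$$
D(\mu\|\nu)\ \le\ D(P\|Q)\ \le\ D(\mu\|\nu)+\max_iD(A_i\|B_i).\tag{2}
$$

The left inequality says that taking a marginal does not increase $D$. We now check that $D$ obeys the rules.

- **Seq.** For matrices $A,B$, the second marginals of $P,Q$ are $A\mu,B\nu$. So $D(A\mu\|B\nu)\le D(P\|Q)\le D(\mu\|\nu)+D(A\|B)$. Apply this to each column.
- **Max.** Each pair of corresponding columns in the conclusion is such a pair in a premise, up to rows that vanish in both.
- **Par.** For $\oplus$ this follows from Max. For $\otimes$ it is the right inequality of (2) with $A_i,B_i$ independent of $i$.
- **Chain.** Use (1) with two values of $i$, and monotonicity.

The other rules are immediate. Hence $D([\![f]\!]\|[\![g]\!])\le d(f,g)$.

## 4. A diagram is determined by its columns

The *points* of an object $n$ are the following states.

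- For $\oplus$, they are the $n$ injections $\iota_j=\partial\oplus\dots\oplus\mathrm{id}_1\oplus\dots\oplus\partial$.
- For $\otimes$, they are the $2^n$ strings of $\mathsf T$'s and $\mathsf F$'s.

Points denote the Dirac distributions. So the columns of $[\![f]\!]$ are the $[\![fx]\!]$, where $x$ ranges over points.

**Lemma 1.** *Given a state $s_x$ of $m$ for each point $x$ of $n$, there is exactly one $f:n\to m$ with $fx=s_x$ for all $x$. Moreover, $d(f,g)\le\max_xd(fx,gx)$ for all $f,g:n\to m$.*

*Proof for $\oplus$.* Every object $m$ is a commutative monoid, wire by wire. Let $\nabla_m:m\oplus\dots\oplus m\to m$ be its $n$-fold multiplication, which is the unit if $n=0$. By (S0) all generators are homomorphisms ($e$ and $\partial$ because the monoid is commutative), and hence so are all diagrams.

By the unit laws, $\nabla_m(s_1\oplus\dots\oplus s_n)$ sends $\iota_j$ to $s_j$, which gives existence. The unit laws also give $\nabla_n(\iota_1\oplus\dots\oplus\iota_n)=\mathrm{id}_n$. Therefore

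$$f=f\,\nabla_n(\iota_1\oplus\dots\oplus\iota_n)=\nabla_m(f\iota_1\oplus\dots\oplus f\iota_n).$$

This gives uniqueness. With Max, Refl and Seq it also gives the inequality.

*Proof for $\otimes$.* Coins have no inputs, so they can be slid to the front of a circuit. Every circuit is therefore a Boolean circuit with coins plugged into some of its inputs. In particular, by (K0) and (K1), discarding the outputs of a circuit is the same as discarding its inputs.

Given $f_{\mathsf T},f_{\mathsf F}:n\to m$, form the circuit $\mathrm{if}(x,f_{\mathsf T}(z),f_{\mathsf F}(z)):1+n\to m$. Setting $x=\mathsf T$ or $x=\mathsf F$ returns $f_{\mathsf T}$ or $f_{\mathsf F}$, because the other branch is discarded.

Conversely, let $f:1+n\to m$. Write $f(x,z)=b(\mathbf c,x,z)$, with $b$ Boolean and $\mathbf c$ a tuple of coins. Let $\mathbf c'$ be a second tuple of coins with the same biases. Then

$$
\begin{aligned}
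\mathrm{if}\big(x,f(\mathsf T,z),f(\mathsf F,z)\big)
&=\mathrm{if}\big(x,\ b(\mathbf c,\mathsf T,z),\ b(\mathbf c',\mathsf F,z)\big)\\
&=b\big(\mathrm{if}(x,\mathbf c,\mathbf c'),\,x,\,z\big)\\
&=f(x,z).
\end{aligned}\tag{3}
$$

The second step is a Boolean identity when $\mathbf c,\mathbf c'$ are read as variables, so it also holds with coins plugged in. The third step applies (K3) to each pair of coins.

Thus $f\mapsto(f(\mathsf T,-),f(\mathsf F,-))$ is a bijection from circuits $1+n\to m$ to pairs of circuits $n\to m$. Apply Max to (3), using Refl and Seq for the copying of $z$. This gives

$$d(f,g)\le\max_{x\in\{\mathsf T,\mathsf F\}}d\big(f(x,-),g(x,-)\big).$$

Repeating this for each input wire proves the lemma. ∎

## 5. A column is a mixture of points

In both calculi the codomain of $c_p$ has exactly two points, $c_1$ and $c_0$. For states $s,t$ of $m$, let $[s,t]$ be the unique morphism sending these points to $s$ and $t$. Define the *mixture*

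$$s+_pt=[s,t]\,c_p.$$

It denotes $p[\![s]\!]+(1-p)[\![t]\!]$. Uniqueness in Lemma 1 gives $h=[hc_1,hc_0]$ and $f[s,t]=[fs,ft]$. Hence

$$
hc_p=hc_1+_phc_0,\qquad f(s+_pt)=fs+_pft.\tag{4}
$$

**Lemma 2.**

*(a) We have $s+_1t=s$, $\ s+_ps=s$, and $s+_pt=t+_{1-p}s$. For $p,q\in(0,1)$ we have $(s+_qt)+_pu=s+_{pq}(t+_ru)$.*

*(b) Every state is an iterated mixture of points.*

*(c) $d(s+_ps',\ t+_qt')\le C\big(p,q,d(s,t),d(s',t')\big)$.*

*Proof.* (a) The first law holds by definition. By Lemma 1, distinct points can be sent to arbitrary states by a morphism, and by (4) that morphism preserves mixtures. So it suffices to prove each other law for one choice of distinct points. The axioms, expanded by (4), supply these instances:

- $ec_p=\mathrm{id}$, respectively $!\,c_p=\mathrm{id}$, says $\mathrm{id}_I+_p\mathrm{id}_I=\mathrm{id}_I$.
- $\sigma c_p=c_{1-p}$, respectively $\neg c_p=c_{1-p}$, says $c_0+_pc_1=c_1+_{1-p}c_0$.
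- (S2) says $(\iota_1+_q\iota_2)+_p\iota_3=\iota_1+_{pq}(\iota_2+_r\iota_3)$.
- (K2) says $(\mathsf{TT}+_q\mathsf{TF})+_p\mathsf{FF}=\mathsf{TT}+_{pq}(\mathsf{TF}+_r\mathsf{FF})$.

(b) A state is obtained from the point $\mathrm{id}_I$ by applying layers, each consisting of one generator or symmetry padded with identities. By (S0) or (K0), a layer sends a point either to a point, or to some $c_p$ padded with $\partial$'s or with constant bits. In the latter case the result is a mixture of two points, by (4). Layers preserve mixtures, so the claim follows.

(c) Postcompose both sides of Chain with the map that forgets the tag. This map is the multiplication $m\oplus m\to m$, respectively $!\otimes\mathrm{id}_m$. By the formulas for $[-,-]$ in the proof of Lemma 1, the two sides become $s+_ps'$ and $t+_qt'$. By Refl and Seq, the bound is unchanged. ∎

## 6. Proof of the theorem

For a nonempty set $Y$ of points of $m$, let $H(Y)$ be the set of iterated mixtures of points of $Y$. We prove by induction on $|Y|$ that for all $s,t\in H(Y)$,

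$$
[\![s]\!]=[\![t]\!]\ \Rightarrow\ s=t,
\qquad\text{and}\qquad
d(s,t)\le D([\![s]\!]\|[\![t]\!]).\tag{5}
$$

If $Y=\{y\}$, then $s=y=t$ by idempotence, and $d(s,t)=0$.

Otherwise pick $y\in Y$ and put $Y'=Y\setminus\{y\}$. We claim that we can write

$$s=y+_ps',\qquad t=y+_qt',\qquad\text{with } s',t'\in H(Y').$$

Take an expression for $s$ and eliminate all mixtures with coefficient $0$ or $1$. By Lemma 2(a), we may permute and rebracket the expression freely, at the cost of changing coefficients. Gather all occurrences of $y$ into one bracket, and collapse that bracket to $y$ by idempotence. If $y$ does not occur, take $p=0$. If only $y$ occurs, take $p=1$ and any $s'\in H(Y')$. The same applies to $t$.

There is no need to track the coefficients. Since $[\![s']\!]$ and $[\![t']\!]$ vanish at $y$, necessarily $p=[\![s]\!](y)$ and $q=[\![t]\!](y)$.

*Equality.* Suppose $[\![s]\!]=[\![t]\!]$, so that $p=q$. If $p=1$, then $s=y=t$. If $p<1$, then $[\![s']\!]=[\![t']\!]$. By induction $s'=t'$, and so $s=t$.

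*Distance.* We have

$$
d(s,t)\ \le\ C\big(p,q,0,d(s',t')\big)\ \le\ C\big(p,q,0,D([\![s']\!]\|[\![t']\!])\big)\ =\ D([\![s]\!]\|[\![t]\!]).\tag{6}
$$

The first step is Lemma 2(c). The second uses the induction hypothesis and the monotonicity of $C$. The third is (1) for the two blocks $\{y\}$ and $Y'$. This proves (5).

By Lemma 2(b), (5) holds for all states $s,t$ of $m$. Now let $f,g:n\to m$, and let $x$ range over the points of $n$.

- **Injectivity.** If $[\![f]\!]=[\![g]\!]$, then $fx=gx$ for all $x$ by (5). So $f=g$ by Lemma 1.
- **Surjectivity.** Each column of a stochastic matrix is an iterated mixture of Dirac distributions, so it is denoted by a state. Lemma 1 assembles these states into a diagram.
- **Isometry.** By Lemma 1 and (5),
$$d(f,g)\le\max_xd(fx,gx)\le\max_xD([\![fx]\!]\|[\![gx]\!])=D([\![f]\!]\|[\![g]\!]).$$
Section 3 gives the reverse inequality. ∎

**Remark.** The bijectivity just proved recovers both presentation theorems. A reader who prefers to assume them, as [SZ] does, can check every identity in Sections 4–6 on matrices. Completeness for both products and all orders then comes down to three inequalities: the bound in Lemma 1, Lemma 2(c), and (6).
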